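\documentclass[10pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textit{#1}\quad}{\hfill$\Box$\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\title{Exact rates of convergence in drift estimation for\\
fractional Ornstein-Uhlenbeck processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the least squares estimator $\widehat\theta_T$ of the drift in
$dX_t=-\theta X_tdt+\sigma dB^H_t$, for every Hurst parameter $H\in(0,1)$.
We expand the law of its normalized error, in weighted total variation, around
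the Gaussian or Rosenblatt limit. This gives the exact rate and the exact
constant in the total variation, Kolmogorov and Wasserstein distances. The rate
changes form at $H=\frac58$, $\frac34$ and $\frac56$. For $H>\frac12$ we also
construct a single family of laws that approximates the law of
$\widehat\theta_T$ within $O(T^{-1/2})$, below, at and above $H=\frac34$.
The same results are proved for the moment estimator $\widetilde\theta_T$.
\end{abstract}

\section{Introduction}

Let $B^H$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$, and
let $X$ solve
\begin{equation}\label{model}
X_t=-\theta\int_0^tX_sds+\sigma B^H_t,
\end{equation}
where $\theta,\sigma>0$. Hu and Nualart \cite{HN} introduced two estimators of
$\theta$ from a path on $[0,T]$, namely
\begin{equation}\label{est}
\widehat\theta_T=\theta-\sigma\frac{\int_0^TX_tdB^H_t}{\int_0^TX_t^2dt},
\qquad
\widetilde\theta_T=\left(\frac1{\sigma^2H\Gamma(2H)T}\int_0^TX_t^2dt\right)^{-\frac1{2H}}.
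\end{equation}
The first is the \emph{least squares estimator}. It contains a divergence
integral, whose evaluation involves $\theta$ when $H\neq\frac12$. The second,
the \emph{moment estimator}, is computed from the path alone. The main result of
\cite{HN} (Theorem 3.4 there) is a central limit theorem for
$\sqrt T(\widehat\theta_T-\theta)$ when $\frac12\le H<\frac34$. Hu, Nualart and
Zhou \cite{HNZ} found the limit law for all $H$. It is Gaussian if
$H\le\frac34$ and it is a Rosenblatt law if $H>\frac34$.

The speed of this convergence has been studied in the Gaussian range. For
$\widehat\theta_T$, the papers \cite{CKL}, \cite{CL} and \cite{CG} (see also
\cite{BBE}) bound the Kolmogorov distance from above by $T^{-1/2}$ if
$H<\frac58$, by $T^{4H-3}$ if $\frac58<H<\frac34$, and by $1/\log T$ if
$H=\frac34$. For $H=\frac12$ the optimal rate is obtained in \cite{KP}.
Two-sided bounds are available for multiple Wiener integrals \cite{NP}, and they
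have recently been obtained for the numerator of the least squares estimator in
a complex version of the model \cite{CCL}. They do not apply to the ratio in
(\ref{est}). For $\widetilde\theta_T$, upper bounds are given in \cite{DEKN}.
The work closest to ours is that of Tudor and Yoshida \cite{TY}, who proved a
one-term expansion for a truncated version of $\widetilde\theta_T$ when
$\frac12<H<\frac34$, with a change of order at $H=\frac58$. For $H>\frac34$ we
know of no rate for either estimator. An upper bound in the related non-central
limit theorem for the quadratic variation of $B^H$ is given in \cite{BN}.

In this paper we settle the question for all $H$. Put $L=\theta T$ and
\begin{equation}\label{eps}
\ep_T=\begin{cases}
L^{-1/2}, & 0<H\le\frac58,\\
L^{4H-3}, & \frac58\le H<\frac34,\\
1/\log L, & H=\frac34,\\
L^{3-4H}, & \frac34<H\le\frac56,\\
L^{2H-2}, & \frac56\le H<1.
\end{cases}
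\end{equation}
We prove that the law of the normalized error of $\widehat\theta_T$ equals its
limit plus $\ep_T$ times an explicit nonzero signed measure, up to a smaller
remainder in weighted total variation (Theorem \ref{main}). Thus the Kolmogorov
rates listed above cannot be improved, and they also hold in total variation.
In the Rosenblatt range there is a further transition at $H=\frac56$, where the
nonlinearity of the estimator becomes more important than the error in the
variance. Since $\ep_T$ is large for $H$ near $\frac34$ or $1$, we then give an
approximating law whose error is $O(T^{-1/2})$ for every $H>\frac12$ (Theorem
\ref{root}). Finally, we carry both results over to $\widetilde\theta_T$
(Theorem \ref{moment}), which extends the expansion of \cite{TY}, for $X_0=0$,
to all $H$.

The proofs rest on two observations. Up to $O(1/T)$ in total variation,
$\widehat\theta_T$ is a deterministic function of one positive quadratic form in
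$X$. Moreover, for $H>\frac12$ the stationary covariance operator on $[0,T]$
stays within distance $2$, in operator norm, of the operator that defines the
Rosenblatt law. This controls all the cumulants of order at least three at once.

\section{Preliminaries}

This section collects the facts we need on the stationary solution and proves
two lemmas on quadratic forms in Gaussian variables. Throughout,
$\xi_0,\xi_1,\dots$ are independent $N(0,1)$ variables, $T$ is large, and
\[
d=2H-1,\qquad \alpha=H(2H-1),\qquad m=H\Gamma(2H).
\]
Constants $C$ and constants implied by $O(\cdot)$ may depend on $H$ but not on
$T$. The letter $c$ denotes a positive exponent that depends only on $H$ and may
decrease from line to line.

Take $\theta=\sigma=1$. Then $X_t=Y_t-e^{-t}Y_0$, where
$Y_t=\int_{-\infty}^te^{-(t-s)}dB_s^H$ is stationary. By Theorem 2.3 and Remark
2.4 of \cite{CKM}, the covariance $r(t)=\E(Y_0Y_t)$ satisfies
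\begin{equation}\label{spec}
r(t)=\int_\R e^{i\lambda t}f(\lambda)d\lambda,\qquad
f(\lambda)=\frac{f_0|\lambda|^{-d}}{1+\lambda^2},\qquad
f_0=\frac{m\sin\pi H}{\pi},
\end{equation}
and $r(t)=\alpha t^{d-1}+O(t^{d-3})$ as $t\to\infty$. We have $r(0)=m$, and
$r(t)=\frac12e^{-|t|}$ if $H=\frac12$. We denote by $R$ the operator on
$L^2([0,T])$ with kernel $r(t-s)$.

Let $\lambda_1(K)\ge\lambda_2(K)\ge\cdots$ be the eigenvalues of a nonnegative
compact operator $K$. If $K$ is the covariance operator of a centered Gaussian
vector in a Hilbert space, the squared norm of this vector has the law of
$\sum_j\lambda_j(K)\xi_j^2$. By the min-max principle, $0\le K-K'\le a$ implies
$0\le\lambda_j(K)-\lambda_j(K')\le a$, and $\lambda_j(K')\ge\lambda_{j+1}(K)$ if
$K-K'$ has rank one. We also use the inequality (see \cite[Chapter 1]{Si})
\begin{equation}\label{lid}
\sum_j|\lambda_j(K)-\lambda_j(K')|\le\|K-K'\|_1,
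\end{equation}
where $\|\cdot\|_1$ is the trace norm.

For $H>\frac12$, the operator on $L^2([0,1])$ with kernel $\alpha|t-s|^{d-1}$ is
compact and strictly positive. Let $\mu_1\ge\mu_2\ge\cdots>0$ be its
eigenvalues. If $H>\frac34$, then $\sum_j\mu_j^2=\alpha^2/(d(2d-1))$, and the
\emph{standard Rosenblatt law} is the law of
$(2\sum_j\mu_j^2)^{-1/2}\sum_j\mu_j(\xi_j^2-1)$ (see \cite{VT}).

Consider random variables
\begin{equation}\label{form}
U_T=\gamma+\tau\xi_0+\sum_{j\ge1}a_j(\xi_j^2-1),\qquad a_1\ge a_2\ge\cdots\ge0,
\end{equation}
whose coefficients depend on $T$. We call $(U_T)$ \emph{regular} if
$|\gamma|\le1$ and $\Var U_T\le2$ for large $T$, and
\[
\liminf_{T\to\infty}\Big(\tau^2+\sum_{j\ge n}a_j^2\Big)>0\quad\text{for every }n.
\]
In that case $\sum_ja_j^2\le1$, and on the strip $|\operatorname{Re}z|\le\frac14$
we have $\E e^{zU_T}=e^{\Lambda(z)}$, where
\begin{equation}\label{Lam}
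\Lambda(z)=\gamma z+\frac{z^2}2\Var U_T+\sum_jg(za_j),\qquad
g(\zeta)=-\tfrac12\log(1-2\zeta)-\zeta-\zeta^2.
\end{equation}
Since $g'(\zeta)=4\zeta^2/(1-2\zeta)$, for $\operatorname{Re}\zeta\le\frac14$
\begin{equation}\label{g}
|g'(\zeta)|\le8|\zeta|^2,\qquad |g(\zeta)|\le3|\zeta|^3,\qquad
|g(\zeta)-\tfrac43\zeta^3|\le4|\zeta|^4.
\end{equation}
Hence, for two regular families with coefficients $a_j$ and $\bar a_j$,
\begin{equation}\label{gdiff}
\Big|\sum_jg(za_j)-\sum_jg(z\bar a_j)\Big|\le16|z|^3\sup_j|a_j-\bar a_j|.
\end{equation}
We measure densities in the norm
$\|q\|_*=\sup_se^{|s|/4}(|q(s)|+|q'(s)|+|q''(s)|)$.

\begin{lemma}\label{comp}
Let $(U_T)$ and $(\bar U_T)$ be regular. For large $T$ they have densities $q$
and $\bar q$ which, together with their first three derivatives, are bounded in
the norm $\|\cdot\|_*$ uniformly in $T$. Suppose that on the strip
\[
\Lambda(z)-\bar\Lambda(z)=\kappa_1z+\tfrac12\kappa_2z^2+\tfrac16\kappa_3z^3
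+O\big(\ep'(1+|z|)^4\big),
\]
where $\kappa_1,\kappa_2,\kappa_3$ and $\ep'$ are $O(\ep)$, and $\ep\le1$. Then
\[
\big\|q-\bar q+\kappa_1\bar q'-\tfrac12\kappa_2\bar q''+\tfrac16\kappa_3\bar q'''\big\|_*
=O(\ep'+\ep^2).
\]
\end{lemma}

\begin{proof}
We bound $M=e^{\Lambda}$ through the elementary symmetric functions of the
$a_j^2$, a known device (see for instance \cite{HMP}). Put
$t_n=\sum_{j\ge n}a_j^2$. Choosing distinct indices one at a time, we see that
for $k\le n$ the $k$th such function is at least $t_n^k/k!$. Therefore
\begin{equation}\label{sym}
e^{2\tau^2u^2}\prod_j(1+u^2a_j^2)\ge1+\frac{(2\tau^2+t_n)^n}{n!}u^{2n},\qquad u\in\R.
\end{equation}
For $z=x+iu$ in the strip, $|1-2za_j|^2\ge(1-2xa_j)^2(1+u^2a_j^2)$. So
$|M(z)|/M(x)$ is at most the left side of (\ref{sym}) to the power $-\frac14$.
Also $M(x)\le C$, by (\ref{Lam}) and (\ref{g}). Thus for every $n$ we have
$|M(z)|\le C_n(1+|z|)^{-n}$ once $T$ is large. Fourier inversion gives
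\begin{equation}\label{inv}
q^{(l)}(s)=\frac1{2\pi i}\int_{\operatorname{Re}z=x}(-z)^le^{-zs}M(z)dz .
\end{equation}
Taking $x=\frac14$ for $s\ge0$ and $x=-\frac14$ for $s<0$ proves the first
assertion. Next let $D=\Lambda-\bar\Lambda$ and
$P=\kappa_1z+\frac12\kappa_2z^2+\frac16\kappa_3z^3$. From
$|e^D-1-D|\le|D|^2\max(1,|e^D|)$ we get
\[
|M-(1+P)\bar M|\le(|D-P|+|D|^2)\max(|M|,|\bar M|)\le C(\ep'+\ep^2)(1+|z|)^{-4},
\]
and (\ref{inv}) gives the second assertion.
\end{proof}

The second lemma is the change of variables familiar from the theory of
Edgeworth expansions \cite{BG}.

\begin{lemma}\label{delta}
Fix $\nu>0$. Let $U$ have a density $q$ with $\|q\|_*\le C$, and let $\psi$ be a
Borel function such that $\psi(s)=(1-(1+\eta s)^{-\nu})/(\nu\eta)$ when
$\eta s>-1$. Then, as $\eta\downarrow0$,
\[
\sup_{|h|\le1}\Big|\E h(\psi(U))-\int_\R h(y)\Big[q+\frac{\nu+1}2\eta\,(y^2q)'\Big]dy\Big|=O(\eta^2).
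\]
\end{lemma}

\begin{proof}
Let $J=[-\eta^{-1/2},\eta^{-1/2}]$ and
$u(y)=((1-\nu\eta y)^{-1/\nu}-1)/\eta$, so that $\psi(u(y))=y$. On $J$,
\[
u(y)=y+\tfrac{\nu+1}2\eta y^2+O(\eta^2|y|^3),\qquad
u'(y)=1+(\nu+1)\eta y+O(\eta^2y^2).
\]
In particular $u(y)-y$ is bounded on $J$, and Taylor's formula gives
\[
q(u(y))u'(y)=q(y)+\tfrac{\nu+1}2\eta\,(y^2q)'(y)+O\big(\eta^2(1+y^4)e^{-|y|/4}\big).
\]
The integral of $h(y)q(u(y))u'(y)$ over $J$ equals
$\E[h(\psi(U));U\in u(J)]$. The event $\{U\notin u(J)\}$ and the integral over
$J^c$ contribute terms that are exponentially small in $\eta^{-1/2}$.
\end{proof}

\section{Exact asymptotics of the least squares estimator}

Let $X$ solve (\ref{model}), and put
\[
Q_T=\int_0^TX_t^2dt,\qquad N_T=\theta Q_T+\tfrac12X_T^2.
\]
We start from the following expression for $\widehat\theta_T$. For $H>\frac12$
it is a reformulation of Lemma 3.1 of \cite{HN}.

\begin{lemma}\label{rep}
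For every $H\in(0,1)$ we have $\widehat\theta_T=\theta-(N_T-\E N_T)/Q_T$.
\end{lemma}

\begin{proof}
Let $I_2$ be the double Wiener integral with respect to $B^H$ on $[0,T]^2$.
Then $\sigma\int_0^TX_tdB_t^H=\frac{\sigma^2}2I_2(e^{-\theta|s-u|})$; see
\cite[Section 3]{HN} and \cite[Section 5]{HNZ}. On the other hand,
$X_t^2-\E X_t^2=\sigma^2I_2(e^{-\theta(2t-s-u)}\mathbf 1_{\{s,u\le t\}})$. The
lemma follows from
\[
\theta\int_{s\vee u}^Te^{-\theta(2t-s-u)}dt+\tfrac12e^{-\theta(2T-s-u)}
=\tfrac12e^{-\theta|s-u|}.
\]
\end{proof}

To state the main theorem we need some constants. For $H\ne\frac34$ set
\begin{equation}\label{vb}
v=(4H-1)\Big(1-\frac1{\cos2\pi H}\Big),\qquad
\beta=\frac{2(2H-1)}{(4H-3)\Gamma(2H)^2},
\end{equation}
with $v=2/\pi$ at $H=\frac14$. By the reflection formula, $v$ is the constant
$\sigma_H^2$ of \cite{HN} when $\frac12\le H<\frac34$. It is positive for
$H<\frac34$, whereas $v<0<\beta$ for $H>\frac34$. Set also
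\[
\chi=\frac{16}\pi\sin^3(\pi H)\,\Gamma(2-3H)\Gamma(1+3H)\quad(H\le\tfrac58),\qquad
\ell=\gamma_E+2\log2+\frac{\pi-3}2,
\]
where $\gamma_E$ is Euler's constant. With $L=\theta T$, define $\eta>0$ and
$\delta$ by
\begin{equation}\label{etadelta}
(\eta^2,\delta)=\begin{cases}
\big(vL^{-1},\ (\beta/v)L^{4H-3}\big), & H<\frac34,\\[2pt]
\big(\frac4\pi L^{-1}\log L,\ \ell/\log L\big), & H=\frac34,\\[2pt]
\big(\beta L^{4H-4},\ (v/\beta)L^{3-4H}\big), & H>\frac34.
\end{cases}
\end{equation}
Let $p$ be the standard normal density if $H\le\frac34$ and the standard
Rosenblatt density if $H>\frac34$. Finally, put
\begin{equation}\label{G}
G(y)=\begin{cases}
\sqrt v\,y^2p-\frac{\chi}{6v^{3/2}}p'', & 0<H<\frac58,\\[3pt]
\sqrt v\,y^2p-\frac{\chi}{6v^{3/2}}p''+\frac\beta{2v}p', & H=\frac58,\\[3pt]
\frac\beta{2v}p', & \frac58<H<\frac34,\\[3pt]
\frac\ell2p', & H=\frac34,\\[3pt]
\frac v{2\beta}p', & \frac34<H<\frac56,\\[3pt]
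\frac v{2\beta}p'+\sqrt\beta\,y^2p, & H=\frac56,\\[3pt]
\sqrt\beta\,y^2p, & \frac56<H<1.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $H\in(0,1)$, let $\ep_T$ be given by (\ref{eps}), and put
$F_T=(\theta-\widehat\theta_T)/(\theta\eta)$. There is $c>0$ such that for every
$k\ge0$, as $T\to\infty$,
\begin{equation}\label{exp}
\sup_h\Big|\E h(F_T)-\int_\R h(y)\big[p(y)+\ep_TG'(y)\big]dy\Big|=O(\ep_T^{1+c}),
\end{equation}
where $h$ runs over the Borel functions with $|h(y)|\le(1+|y|)^k$. In
particular, if $Z$ has density $p$, the total variation, Kolmogorov and
Wasserstein distances satisfy
\begin{equation}\label{lims}
\frac{\dtv(F_T,Z)}{\ep_T}\to\frac12\int_\R|G'|,\quad
\frac{d_{\mathrm K}(F_T,Z)}{\ep_T}\to\sup_\R|G|,\quad
\frac{d_{\mathrm W}(F_T,Z)}{\ep_T}\to\int_\R|G|,
\end{equation}
and the three limits are finite and strictly positive.
\end{theorem}

For example, $G=(1+y^2)p/\sqrt2$ when $H=\frac12$, and
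$\dtv(F_T,Z)\sim\ell/(\sqrt{2\pi e}\log T)$ when $H=\frac34$.

The process $\sigma^{-1}\theta^HX_{t/\theta}$ solves (\ref{model}) with both
parameters equal to one. By Lemma \ref{rep} and (\ref{est}), the ratios
$\widehat\theta_T/\theta$ and $\widetilde\theta_T/\theta$ are the estimators for
this process at time $\theta T$. So in all proofs we take $\theta=\sigma=1$ and
$L=T$. We write
\[
b=mT\eta,\qquad S=\frac{N_T-\E N_T}b,\qquad S_0=\frac{Q_T-\E Q_T}b,\qquad
\omega=\frac{T^{\max(d,0)}}b .
\]
The order of $b$ is $\sqrt T$, $\sqrt{T\log T}$ or $T^d$, according as
$H<\frac34$, $H=\frac34$ or $H>\frac34$. Hence $T^{-1/2}=O(\omega)$ and
$\omega=O(1)$. Moreover $\omega\to0$ if $H\le\frac34$, and $\omega=O(T^{-1/4})$
if $H\le\frac58$. Note also that
\begin{equation}\label{small}
T^{-1/2}=O(\ep_T^{1+c})\quad\text{if }H>\tfrac58 .
\end{equation}
Since $\E X_t^2=m-2e^{-t}r(t)+me^{-2t}$, both $\E Q_T$ and $\E N_T$ equal
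$mT+O(1)$. The proof of the theorem requires three lemmas.

\begin{lemma}\label{eig}
Each of $S$ and $S_0$ has the law of $\sum_ja_j(\xi_j^2-1)$ for a regular family
such that $a_1=O(\omega)$ and
\begin{itemize}
\item[(i)] $2\sum_ja_j^2=1+\delta+O(T^{-1/2}\omega)$;
\item[(ii)] $8\sum_ja_j^3=\chi v^{-3/2}T^{-1/2}+O(\ep_T^{1+c})$ if $H\le\frac58$;
\item[(iii)] $\sum_ja_j^3=O(\ep_T^{1+c})$ if $\frac58<H\le\frac34$;
\item[(iv)] $\sup_j|a_j-T^d\mu_j/b|=O(T^{-1/2})$ if $H>\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
In the space $L^2([0,T])\oplus\R$, the variables $N_T$ and $Q_T$ are the squared
norms of $(X,X_T/\sqrt2)$ and $(X,0)$. Let $K$ be the covariance operator of
either vector, so that $a_j=\lambda_j(K)/b$. Both vectors have the form
$(Y,0)+Y_0e_1+X_Te_2$, with deterministic $e_1,e_2$ of norm at most one. We have
\[
\E(Y_0Y_t)=r(t),\qquad \E(X_TY_t)=r(T-t)-e^{-T}r(t),
\]
and $Y_0$, $X_T$ have bounded variances. Thus $K-R$ is a sum of eight operators
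of rank at most one, and
\[
\|K-R\|_1\le C\big(1+\|r\|_{L^2([0,T])}\big)\le CbT^{-1/2}.
\]
By (\ref{lid}),
\begin{equation}\label{pert}
\sum_j|a_j-\lambda_j(R)/b|=O(T^{-1/2}).
\end{equation}
Furthermore $\lambda_1(R)\le2\int_0^T|r(t)|dt\le Cb\omega$. It follows that
$a_1=O(\omega)$ and
\[
\sum_ja_j^k=b^{-k}\tr R^k+O(T^{-1/2}\omega^{k-1}),\qquad k=2,3.
\]
Now (i) follows from Lemma \ref{A2}, and (ii) from Lemma \ref{A3}. In the range
of (iii), Lemma \ref{A3} gives $b^{-3}\tr R^3=O(T^{-1/2}\log^2T+\ep_T^{3/2})$,
and we use (\ref{small}). Assertion (iv) follows from (\ref{pert}) and Lemma
\ref{A1}.

It remains to check regularity. By (i) the variance tends to one. If
$H\le\frac34$, then $a_1\to0$, so $\sum_{j\ge n}a_j^2\to\frac12$ for every $n$.
If $H>\frac34$, then $a_n$ has a positive limit for every $n$, by (iv).
\end{proof}

The next lemma shows that $\widehat\theta_T$ is nearly a function of $S$ alone.

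\begin{lemma}\label{endp}
We have $\dtv\big(\widehat\theta_T,(1+\eta S)^{-1}\big)=O(1/T)$.
\end{lemma}

\begin{proof}
Put $A=(\E N_T-\frac12X_T^2)/(mT)$. Then $Q_T=mTA+bS$, and Lemma \ref{rep} gives
$\widehat\theta_T=(1+\eta S/A)^{-1}$. So it is enough to show that
$\dtv(S/A,S)=O(1/T)$.

Let $\xi=X_T/(\E X_T^2)^{1/2}$. Then $A$ is a function of $\xi$, and
$|A-1|\le C(1+\xi^2)/T$. Write $X_t=X_t^\circ+\xi\,\E(\xi X_t)$, where $X^\circ$
is independent of $\xi$. Expanding $X^\circ$ in the eigenfunctions of its
covariance operator, we see that given $\xi=x$ the variable $S$ has the law of
\[
\gamma+\sum_jl_j\xi_j+\sum_ja_j^\circ(\xi_j^2-1).
\]
Here $\gamma$ is quadratic in $x$, the $l_j$ are linear in $x$, and the
$a_j^\circ$ do not depend on $x$. The covariance operators of $X$ and $X^\circ$
differ by rank one, so $a_j^\circ\ge a_{j+1}$, where the $a_j$ are the
coefficients of $S_0$. The conditional second moment
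$V(x)=\gamma^2+\sum l_j^2+2\sum(a_j^\circ)^2$ is a nonnegative polynomial of
degree at most four, and $\E V(\xi)=\E S^2\le2$. All norms on such polynomials
being equivalent, $V(x)\le C(1+x^4)$.

The conditional characteristic function is $\varphi=e^\Psi$, where
\[
\Psi(u)=i\gamma u-\sum_j\Big[iua_j^\circ+\tfrac12\log(1-2iua_j^\circ)
+\frac{l_j^2u^2}{2(1-2iua_j^\circ)}\Big].
\]
We have $\Psi'(0)=i\gamma$ and
\[
\Psi''(u)=-\sum_j\Big[\frac{2(a_j^\circ)^2}{(1-2iua_j^\circ)^2}
+\frac{l_j^2}{(1-2iua_j^\circ)^3}\Big],
\]
so that $|\Psi''|\le V$ and $|\Psi'|\le\sqrt V+V|u|$. Also
$|\varphi(u)|\le\prod_j(1+u^2a_{j+1}^2)^{-1/4}$. By (\ref{sym}) and the
regularity of $S_0$,
\[
|\varphi(u)|+|\varphi'(u)|+|\varphi''(u)|\le C(1+x^8)(1+|u|)^{-3}.
\]
Thus $S$ has a $C^1$ conditional density $q_x$. The Fourier transform of
$(sq_x(s))'$ is $-u\varphi'(u)$. The Cauchy-Schwarz inequality and Plancherel's
theorem yield
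\[
\int_\R|(sq_x(s))'|ds\le C\big(\|u\varphi'\|_{L^2}+\|(u\varphi')'\|_{L^2}\big)\le C(1+x^8).
\]
Differentiating $e^tq_x(e^ts)$ in $t$, we find that for $A>0$
\[
\int_\R|Aq_x(As)-q_x(s)|ds\le|\log A|\int_\R|(sq_x(s))'|ds .
\]
So if $|A-1|\le\frac12$, the distance between the conditional laws of $S/A$ and
$S$ is at most $C|A-1|(1+x^8)$. If $|A-1|>\frac12$ this bound is trivial.
Integrating it in $x$ completes the proof.
\end{proof}

\begin{lemma}\label{neg}
For every $k>0$ we have $\limsup_{T\to\infty}\E(T/Q_T)^k<\infty$.
\end{lemma}

\begin{proof}
The process $X$ on $[0,1]$ spans the same Gaussian space as $B^H$, so its
covariance operator has infinitely many positive eigenvalues. Hence $Q_1$
dominates a positive multiple of a chi-square variable with any prescribed
number of degrees of freedom, and $\E Q_T^{-2k}\le\E Q_1^{-2k}<\infty$ for
$T\ge1$. By Lemmas \ref{comp} and \ref{eig},
\[
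P(Q_T<mT/2)\le P\big(|S_0|>1/(3\eta)\big)\le Ce^{-1/(12\eta)}.
\]
Since $\eta=O(T^{-c})$, the Cauchy-Schwarz inequality shows that this event
contributes $o(1)$ to $\E(T/Q_T)^k$. Outside it, $T/Q_T\le2/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first expand the density $q$ of $S$, then pass from $S$ to $F_T$, and finally
insert the weights. Put $\kappa_3=\chi v^{-3/2}T^{-1/2}$ if $H\le\frac58$, and
$\kappa_3=0$ otherwise. The numbers $\delta$, $\kappa_3$ and $\eta$ are all
$O(\ep_T)$.

\smallskip\noindent
\textit{Step 1: The density of $S$}\quad
The constant family $Z$ is regular. Let $\Lambda$ and $\bar\Lambda$ be the
functions (\ref{Lam}) for $S$ and $Z$. We claim that
\begin{equation}\label{claim}
\Lambda(z)-\bar\Lambda(z)=\tfrac12\delta z^2+\tfrac16\kappa_3z^3
+O\big(\ep_T^{1+c}(1+|z|)^4\big).
\end{equation}
The error in Lemma \ref{eig}(i) is $O(T^{-3/4})$ if $H\le\frac58$ and
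$O(T^{-1/2})$ otherwise. It is therefore $O(\ep_T^{1+c})$ in all cases, and only
the sums involving $g$ remain to be treated. If $H\le\frac58$, we use the last
bound in (\ref{g}), Lemma \ref{eig}(ii), and
$\sum a_j^4\le a_1\sum a_j^3=O(T^{-3/4})$. If $\frac58<H\le\frac34$, we use the
second bound in (\ref{g}) and Lemma \ref{eig}(iii). If $H>\frac34$, then
$b^2T^{-2d}=m^2\beta=2\sum\mu_j^2$, so the numbers $T^d\mu_j/b$ are exactly the
coefficients of $Z$. In this case we use (\ref{gdiff}), Lemma \ref{eig}(iv) and
(\ref{small}). This proves (\ref{claim}), and Lemma \ref{comp} gives
\begin{equation}\label{dens}
\big\|q-p-\tfrac12\delta p''+\tfrac16\kappa_3p'''\big\|_*=O(\ep_T^{1+c}).
\end{equation}

\smallskip\noindent
\textit{Step 2: Proof of (\ref{exp}) for $k=0$}\quad
By Lemma \ref{endp}, the law of $F_T$ is within $O(1/T)=O(\ep_T^2)$ of that of
$S/(1+\eta S)$. By Lemma \ref{delta} with $\nu=1$, the latter is within
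$O(\eta^2)$ of the measure with density $q+\eta(y^2q)'$. By (\ref{dens}), this
density equals
\begin{equation}\label{all}
p+\big(\tfrac12\delta p'-\tfrac16\kappa_3p''+\eta y^2p\big)'
\end{equation}
up to $O(\ep_T^{1+c})$ in $L^1(\R)$. Now $\delta=O(\ep_T^{1+c})$ if $H<\frac58$
or $H>\frac56$, and $\eta=O(\ep_T^{1+c})$ if $\frac58<H<\frac56$. When these
terms are dropped, (\ref{all}) becomes $p+\ep_TG'$.

\smallskip\noindent
\textit{Step 3: Proof of (\ref{exp}) for $k>0$}\quad
Let $\rho$ be the total variation measure of the difference between the law of
$F_T$ and $(p+\ep_TG')dy$. By Step 2, $\rho(\R)=O(\ep_T^{1+c})$. Since
$F_T=mTS/Q_T$, Lemmas \ref{comp} and \ref{neg} show that each moment of $\rho$
stays bounded. By H\"older's inequality, for every $n>1$,
\[
\int(1+|y|)^kd\rho\le\rho(\R)^{1-1/n}\Big(\int(1+|y|)^{nk}d\rho\Big)^{1/n}
=O\big(\ep_T^{(1+c)(1-1/n)}\big).
\]
For $n$ large the exponent exceeds $1+c/2$.

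\smallskip\noindent
\textit{Step 4: The limits}\quad
We obtain (\ref{lims}) by taking for $h$ the indicators of Borel sets, the
indicators of half-lines, and the $1$-Lipschitz functions vanishing at zero.
Since $G$ and $G'$ decay exponentially, we only have to check that
$G\not\equiv0$. If $H\le\frac58$, then $G(0)>0$. If $H>\frac58$ and
$H\ne\frac56$, then $G$ is a nonzero multiple of $p'$ or of $y^2p$. If
$H=\frac56$, then $G\equiv0$ would force $p(y)=p(0)e^{ay^3}$ for a constant $a$,
and this is not a probability density.
\end{proof}

The slow rates in Theorem \ref{main} can be avoided by using a law that has both
a Gaussian part and a Rosenblatt part. For $H>\frac12$ define
\begin{equation}\label{W}
W_T=\sum_{j\ge1}w_j(\xi_j^2-1)+\Big(\eta^2(1+\delta)-2\sum_{j\ge1}w_j^2\Big)_+^{1/2}\xi_0,
\qquad w_j=\frac{(L^d\mu_j-2)_+}{mL}.
\end{equation}
Only finitely many $w_j$ are nonzero, and the $\mu_j$ depend only on $H$.

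\begin{theorem}\label{root}
For every $H\in(\frac12,1)$,
\[
\dtv\Big(\widehat\theta_T,\frac\theta{1+W_T}\Big)=O(T^{-1/2}).
\]
\end{theorem}

\begin{proof}
The variable $W_T/\eta$ has the form (\ref{form}), with coefficients
$\bar a_j=(T^d\mu_j-2)_+/b$. Let $a_j$ be the coefficients of $S$. Lemma
\ref{eig}(iv) gives $\sup_j|a_j-\bar a_j|=O(T^{-1/2})$. By Lemma \ref{A1},
$\bar a_j\le\lambda_j(R)/b$, so Lemma \ref{A2} gives
$2\sum\bar a_j^2\le1+\delta+O(1/T)$. Consequently
\[
\Var(W_T/\eta)=\max\Big(1+\delta,2\sum_j\bar a_j^2\Big)=\Var S+O(T^{-1/2}).
\]
For each $n$, the quantity $\Var(W_T/\eta)-2\sum_{j<n}\bar a_j^2$ differs from
$2\sum_{j\ge n}a_j^2$ by $o(1)$. Hence $W_T/\eta$ is regular. By (\ref{Lam}) and
(\ref{gdiff}), Lemma \ref{comp} applies with $\kappa_1=\kappa_2=\kappa_3=0$ and
$\ep=\ep'=T^{-1/2}$. It gives $\dtv(\eta S,W_T)=O(T^{-1/2})$, and we conclude by
Lemma \ref{endp}.
\end{proof}

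\section{The moment estimator}

We now turn to the estimator $\widetilde\theta_T$ of (\ref{est}). Let
$\widetilde G$ be obtained from (\ref{G}) by multiplying the term in $y^2p$ by
$\frac{2H+1}{4H}$ and, when $H\le\frac58$, adding $\frac{4H-1}{2\sqrt v}\,p$.

\begin{theorem}\label{moment}
For every $H\in(0,1)$, all the conclusions of Theorem \ref{main} hold with $F_T$
replaced by $\widetilde F_T=2H(\theta-\widetilde\theta_T)/(\theta\eta)$ and $G$
replaced by $\widetilde G$. Moreover, if $H>\frac12$,
\[
\dtv\big(\widetilde\theta_T,\ \theta|1+W_T|^{-\frac1{2H}}\big)=O(T^{-1/2}).
\]
\end{theorem}

\begin{proof}
Put $U=(Q_T-mT)/b$ and $\nu=\frac1{2H}$. Then
$\widetilde\theta_T=(1+\eta U)^{-\nu}$ and $\widetilde F_T=\psi(U)$, with $\psi$
as in Lemma \ref{delta}. From (\ref{spec}),
\[
\int_0^\infty e^{-t}r(t)dt=\int_\R\frac{f(\lambda)}{1+\lambda^2}d\lambda
=f_0\Gamma(1-H)\Gamma(1+H)=Hm.
\]
Hence $\E Q_T=mT+m(\frac12-2H)+O(e^{-T})$, and $U=S_0+\kappa_1$ with
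\[
\kappa_1=\frac{1-4H}{2T\eta}+O(e^{-T})=O(T^{-1/2}).
\]
Step 1 of the proof of Theorem \ref{main} applies to $U$, with the additional
term $\kappa_1z$ in (\ref{claim}). In Step 2 we apply Lemma \ref{delta} directly
to $U$, and in place of (\ref{all}) we get
\[
p+\Big(-\kappa_1p+\tfrac12\delta p'-\tfrac16\kappa_3p''+\frac{2H+1}{4H}\eta y^2p\Big)'.
\]
By (\ref{small}), $\kappa_1$ can be dropped when $H>\frac58$. So this expression
equals $p+\ep_T\widetilde G'$ up to $O(\ep_T^{1+c})$ in $L^1(\R)$. Step 3 is
unchanged, because $|\widetilde F_T|\le|U|(1+(mT/Q_T)^{1+\nu})$ by the mean value
theorem.

Let us check that $\widetilde G\not\equiv0$. For $H>\frac58$ the argument of
Step 4 applies, and for $\frac14\le H\le\frac58$ we have $\widetilde G(0)>0$.
For $H<\frac14$, the function $\widetilde G/p$ is a polynomial in which $y^2$
has the coefficient
\[
\frac1{6v^{3/2}}\Big(\frac{3(2H+1)}{2H}v^2-\chi\Big).
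\]
Put $s=\sin\pi H$, so that $s\ge2\sqrt2H$. We have
$v=2s^2(1-4H)/\sin(\frac\pi2(1-4H))\ge4s^2/\pi$. Also $\chi\le16s^3/\pi$,
because $\Gamma\le1$ on $[1,2]$. The bracket is therefore at least
$(48\sqrt2/\pi-16)s^3/\pi$, which is positive.

Finally, the proof of Theorem \ref{root} with $U$ in place of $S$ gives
$\dtv(\eta U,W_T)=O(T^{-1/2})$, and the last assertion follows.
\end{proof}

\section{Appendix}

Here we prove the estimates on the operator $R$ that were used above.

For $H>\frac12$ put $\bar r(t)=\alpha|t|^{d-1}$ and $\varrho=\bar r-r$. The
covariance formula for Wiener integrals gives
$r(t)=\frac12\int_\R e^{-|s|}\bar r(t-s)ds$. On $|s|\le t/2$ we expand
$\bar r(t-s)$ to second order in $s$, and the linear term integrates to zero.
The region $|s|>t/2$ contributes $O(e^{-t/4})$. Thus
\begin{equation}\label{unif}
|\varrho(t)|\le Ct^{d-3},\qquad t\ge2,
\end{equation}
uniformly for $H$ in compact subsets of $(\frac12,1)$. In particular $\varrho$
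is integrable. The Fourier transform of $\bar r$, as a distribution, is
$2\pi f_0|\lambda|^{-d}$. Hence
\begin{equation}\label{rhohat}
\widehat\varrho(\lambda)=2\pi\big(f_0|\lambda|^{-d}-f(\lambda)\big)
=\Gamma(2H+1)\sin(\pi H)\frac{|\lambda|^{2-d}}{1+\lambda^2}\in[0,2].
\end{equation}

\begin{lemma}\label{A1}
If $H>\frac12$, then $T^d\mu_j-2\le\lambda_j(R)\le T^d\mu_j$ for all $j$ and $T$.
\end{lemma}

\begin{proof}
By scaling, the operator $\bar R$ on $L^2([0,T])$ with kernel $\bar r(t-s)$ has
eigenvalues $T^d\mu_j$. The operator $\bar R-R$ is the compression to
$L^2([0,T])$ of the convolution by $\varrho$. By (\ref{rhohat}),
$0\le\bar R-R\le2$, and the min-max principle applies.
\end{proof}

\begin{lemma}\label{A2}
For every $H\in(0,1)$ we have $2\tr R^2=b^2(1+\delta)+O(1)$.
\end{lemma}

\begin{proof}
We have $\tr R^2=2\int_0^\infty(T-t\wedge T)r(t)^2dt$. For $H\ne\frac34$ the
assertion reads
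\begin{equation}\label{tr2}
\frac2{m^2}\tr R^2=vT+\beta T^{2d}+O(1).
\end{equation}
Put $A_H=\int_\R r^2$ if $H<\frac34$, and $A_H=\int_\R(r^2-\bar r^2)$ if
$H>\frac34$. If $H\le\frac12$, then $tr(t)^2$ is integrable and $T^{2d}\le1$.
If $H>\frac12$ and $H\ne\frac34$, integrating the power $\bar r^2$ explicitly
gives
\begin{equation}\label{exact}
\tr R^2=A_HT+\frac{\alpha^2T^{2d}}{d(2d-1)}
-2\int_0^\infty(t\wedge T)\big(r(t)^2-\bar r(t)^2\big)dt.
\end{equation}
By (\ref{unif}), the last integral is bounded, uniformly in $T$ and for $H$ in
compact subsets of $(\frac12,1)$. Since $\alpha^2/(d(2d-1))=m^2\beta/2$, formula
(\ref{tr2}) will follow once we show that $A_H=m^2v/2$.

Let $a=\frac32-2H$. If $H<\frac34$, Plancherel's theorem gives
\[
A_H=2\pi f_0^2\int_0^\infty\frac{x^{a-1}}{(1+x)^2}dx=2\pi f_0^2\,\Gamma(a)\Gamma(2-a).
\]
If $H>\frac34$, then $\varrho\in L^1\cap L^2$ and
$r^2-\bar r^2=-2r\varrho-\varrho^2$. By (\ref{spec}) and (\ref{rhohat}),
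\[
A_H=-\int_\R\Big(2f\widehat\varrho+\frac{\widehat\varrho^{\,2}}{2\pi}\Big)d\lambda
=2\pi f_0^2\int_0^\infty x^{a-1}\Big(\frac1{(1+x)^2}-1\Big)dx .
\]
Here $-\frac12<a<0$, and an integration by parts again gives
$2\pi f_0^2\,\Gamma(a)\Gamma(2-a)$. By the reflection formula,
$\Gamma(a)\Gamma(2-a)=-\pi(4H-1)/(2\cos2\pi H)$, which is understood as $1$ at
$H=\frac14$. Substituting the value of $f_0$ we obtain $A_H=m^2v/2$.

It remains to treat $H=\frac34$. For fixed $T$, the trace $\tr R^2$ is
continuous in $H$, and the remainder in (\ref{tr2}) is bounded uniformly near
$H=\frac34$. So we may pass to the limit in (\ref{tr2}). With $x=4H-3\to0$,
\[
v=-\frac4{\pi x}+2-\frac2\pi+O(x),\qquad
\beta=\frac4\pi\Big(\frac1x+1-\frac{\Gamma'(3/2)}{\Gamma(3/2)}\Big)+O(x).
\]
Since $\Gamma'(3/2)/\Gamma(3/2)=2-\gamma_E-2\log2$, we find that
$v+\beta T^x\to\frac4\pi(\log T+\ell)$. This is the assertion for $H=\frac34$.
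\end{proof}

\begin{lemma}\label{A3}
If $H\le\frac34$, then $\tr R^3=O(T\log^2T+T^{3d})$. If $H\le\frac58$, then
\[
8\tr R^3=m^3\chi T+O(T^{19/20}).
\]
\end{lemma}

\begin{proof}
We have
\[
\tr R^3=\int_{\R^2}r(s)r(t)r(s-t)\big(T-\max(|s|,|t|,|s-t|)\big)_+dsdt .
\]
Young's inequality bounds this by $T(\int_{-T}^T|r|^{3/2})^2$. Since
$|r(t)|\le C(1+|t|)^{d-1}$, the first assertion follows.

Now let $H\le\frac58$. Then $d\le\frac14$, so $(1+|t|)^{1/20}r(t)$ belongs to
$L^{3/2}(\R)$. The last factor in the integral differs from $T$ by at most
$T^{19/20}(|s|+|t|)^{1/20}$. By Young's inequality, replacing it by $T$ produces
an error $O(T^{19/20})$. Finally, Parseval's formula gives
\[
\int_{\R^2}r(s)r(t)r(s-t)dsdt=4\pi^2\int_\R f^3
=2\pi^2f_0^3\,\Gamma(2-3H)\Gamma(1+3H)=\frac{m^3\chi}8 .
\]
The first equality extends from Schwartz functions to $r\in L^{3/2}$ by the
Young and Hausdorff-Young inequalities.
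\end{proof}

\end{document}
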